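\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\K{\mathbb{K}}
\def\Z{\mathbb{Z}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Mc{\mathcal{M}}
\def\Rc{\mathcal{R}}
\def\Tc{\mathcal{T}}
\def\Yc{\mathcal{Y}}
\def\Zs{\mathsf{Z}}
\def\Om{\Omega}
\def\eps{\varepsilon}
\def\Lh{\widehat{L}}
\def\Hb{\overline{H}}
\def\one{\mathbf{1}}
\def\e{\mathbf{e}}
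\DeclareMathOperator{\sgn}{sgn}

\title{A dichotomy for strong solutions of the mean-field Bank--El Karoui representation with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the mean-field Bank--El Karoui representation for finitely many populations which interact through a Lipschitz function $F$ of their conditional means. We determine all $F$ for which a strong solution exists whatever the individual data and the common noise. This is the case if and only if each irreducible block of $F$ is Lasry--Lions monotone up to positive weights, or submodular up to signs. For every other $F$, and on every time horizon, we construct a model with Brownian common noise that has no strong solution. The same dichotomy holds for the corresponding mean-field games (MFGs) of timing and of singular control. For these games, the two known conditions on the interaction that yield strong equilibria are therefore the only ones. We also show that solutions are always unique exactly when every block is of the first kind.
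\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 91A16, 60G40, 93E20, 60G07

\section{Introduction}

Fix a horizon $T<\infty$ and a probability space $(\Om,\Fc,\P)$ with a filtration $\F$, and write $\Tc$ for the set of $\F$-stopping times bounded by $T$. Given a random generator $f(t,\ell)$ that increases strictly in $\ell$, the theorem of Bank and El Karoui \cite{BEK} expresses a sufficiently regular optional process $Y$ as
\begin{equation}\label{eq:BEK}
Y_\tau=\E\bigg[\int_\tau^T f\Big(t,\sup_{\tau\le s<t}L_s\Big)dt\,\Big|\,\Fc_\tau\bigg],\qquad \tau\in\Tc .
\end{equation}
The passage times of $L$ solve a family of optimal stopping problems \cite{BF}, and the running maximum $\Lh_t=\sup_{s<t}L_s$ solves a singular control problem \cite{Bank}.

\vspace{0.5em}

He, Tan and Zou \cite{HTZ} introduced a mean-field version of \eqref{eq:BEK}, in which the data depend on the conditional law of $\Lh$ given a common noise. We study the case of $n$ populations that interact through their conditional means:
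\begin{equation}\label{eq:intro}
Y^i_\tau=\E\bigg[\int_\tau^T\Big( f^i\Big(t,\sup_{\tau\le s<t}L^i_s\Big)+F_i(m_t)\Big)dt\,\Big|\,\Fc_\tau\bigg],
\qquad m^i_t=\E\big[0\vee\Lh^i_t\wedge1\,\big|\,\Gc_t\big].
\end{equation}
The common noise filtration $\G=(\Gc_t)$ is prescribed, so solutions are strong. Existence is obtained in \cite{HTZ} in three ways: by Schauder's theorem when the common noise is generated by a countable partition, by Tarski's theorem under an order condition, and by a scalar reduction when there is no common noise. The authors observe that the first method excludes Brownian common noise, and that this is the central difficulty for MFGs with common noise.

\vspace{0.5em}

In this paper we find exactly which interactions escape this difficulty. Split the populations into the irreducible blocks of the dependence graph of $F$. We prove that \eqref{eq:intro} has a solution for all data $(Y^i,f^i)$ if and only if every block is either Lasry--Lions monotone after a choice of weights, or submodular after a choice of signs. In that case the common noise can be arbitrary. Otherwise a single Brownian motion is enough to destroy existence. For one population, the condition says that $F$ is nondecreasing or nonincreasing.

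\vspace{0.5em}

The question comes from MFG theory \cite{LL,HMC}. With a common noise the mean-field term is random, and the space in which one seeks a fixed point is not compact. Carmona, Delarue and Lacker \cite{CDL16} showed that continuity still gives weak equilibria, which may depend on more than the common noise. Apart from explicit or perturbative cases, strong equilibria have mainly been obtained along two lines. The first uses a monotonicity condition that also gives uniqueness, as in \cite{CDL16} and, recently, Bayraktar, He, Yu and Yuan \cite{BHYY}. The second uses strategic complementarity and Tarski's theorem, as in Carmona, Delarue and Lacker \cite{CDL17}, Dianetti, Ferrari, Fischer and Nendel \cite{DFFN}, and Dianetti \cite{Dianetti}.

\vspace{0.5em}

The same two lines run through the literature on MFGs of timing, which began with Nutz \cite{Nutz} and \cite{CDL17}. Without common noise, see Bertucci \cite{Bertucci}, Bouveret, Dumitrescu and Tankov \cite{BDT}, and Cosso, D'Andolfi and Dumitrescu \cite{CDD}. With common noise, the work closest to ours besides \cite{HTZ} is that of Ferrari and Pajola \cite{FP}. They construct strong randomized equilibria under continuity assumptions, again for a countable partition, and treat a general common noise under an order condition. For singular control we refer to Fu and Horst \cite{FH} and to \cite{DFFN}. All these existence results give sufficient conditions. For uniqueness, Graber and M\'esz\'aros \cite{GM} ask which other monotonicity conditions are possible, and Miyashita and Ui \cite{MU} give necessary conditions in static linear games. We have not found in the literature a necessary condition on the interaction for strong existence.

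\vspace{0.5em}

Our main contribution is this necessity. Sufficiency follows by adapting known arguments: Tarski's theorem as in the works above, and Minty's method \cite{Minty}. For necessity we must build a counterexample from an interaction of which we know only that two conditions fail. Each failure supplies one component.
\begin{itemize}
\item If Lasry--Lions monotonicity fails, a group of agents can be surrounded by auxiliary groups so that its incentive to stop grows with the fraction of it that stops. We choose the dispersion of its types to cancel this feedback exactly. The group then stops entirely or not at all, according to the sign of an arbitrarily weak signal.
\item If submodularity fails, the decision of one such group can be passed to the next with either sign.
\end{itemize}
We place these groups at dates decreasing to $0$ and let the common noise choose the signs $\theta_k$. Agents anticipate the reaction of later groups, and this effect is cancelled as well. In every solution the decisions must then satisfy $y_k=\theta_ky_{k+1}$ with $y_k=\pm1$, which is impossible for an adapted sequence.

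\vspace{0.5em}

The last step is Tsirelson's obstruction \cite{Tsirelson}, in the discrete form of Yor \cite{Yor}. That topological fixed-point theorems can fail for random maps was shown by Ochs and Oseledets \cite{OO}. The simulation of gates by small games is in the spirit of Daskalakis, Goldberg and Papadimitriou \cite{DGP}. We also borrow the separation argument of Barker, Berman and Plemmons \cite{BBP} for diagonally stable matrices, and Harary's criterion \cite{Harary} for signed graphs.

\vspace{0.5em}

Section \ref{sec:main} states the results and applies them to MFGs. Section \ref{sec:response} studies how the classical representation responds to a change of generator. The main proofs are in Section \ref{sec:proofs}, and the Appendix recalls the classical results that they use.

\section{The dichotomy and its applications in MFGs}\label{sec:main}

\subsection{Preliminaries and formulation}

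Let $T\in(0,\infty)$. A \emph{basis} is a complete probability space with two filtrations $\G\subset\F$, both satisfying the usual conditions. It is \emph{Brownian} if $\G$ is the augmented filtration of an $\F$-Brownian motion $W$, of any finite dimension, and there is an $\Fc_0$-measurable variable $U$ uniform on $[0,1]$. The variable $U$ is independent of $W$ and plays the role of an idiosyncratic noise.

\begin{definition}\label{def:adm}
A pair $(Y,f)$ is \emph{admissible} if the following holds.
\begin{itemize}
\item $Y$ is $\F$-optional and of class (D), $Y_T=0$, and $\limsup_k\E[Y_{\tau_k}]\le\E[Y_\tau]$ for every monotone sequence $\tau_k\to\tau$ in $\Tc$.
\item $\ell\mapsto f(t,\omega,\ell)$ is a continuous increasing bijection of $\R$. For each $\ell$, the process $f(\cdot,\ell)$ is $\F$-progressive and $\E\int_0^T|f(t,\ell)|dt<\infty$.
\end{itemize}
An optional process $L$ with values in $[-\infty,\infty)$ \emph{represents} $(Y,f)$ if, for every $\tau\in\Tc$, the integrand in \eqref{eq:BEK} is $dt\otimes\P$-integrable on $(\tau,T]$ and \eqref{eq:BEK} holds.
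\end{definition}

We allow the interaction to depend on an exogenous common factor, with values in a nonempty measurable space $\Zs$. When $\Zs$ is a point we recover \eqref{eq:intro}. The following assumption is in force throughout.

\begin{assumption}
The function $F:\Zs\times[0,1]^n\to\R^n$ is measurable, its components are bounded by a constant $C_0$, and $F(z,\cdot)$ is Lipschitz for each $z$.
\end{assumption}

\begin{definition}
A \emph{model} consists of a basis, admissible pairs $(Y^i,f^i)_{i\le n}$ and a $\G$-progressive $\Zs$-valued process $Z$. It is \emph{regular} if $Y^i=0$ and $\int_0^T|f^i(t,\ell)|dt\le C(1+|\ell|)$ for all $i$ and $\ell$, with a deterministic constant $C$.

A \emph{solution} is a pair $(L,m)$, where $m$ is $\G$-progressive with values in $[0,1]^n$, such that for each $i$
\begin{equation}\label{eq:MF}
L^i\text{ represents }\big(Y^i,\,f^i+F_i(Z,m)\big),\qquad
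m^i_t=\E\big[0\vee\Lh^i_t\wedge1\,\big|\,\Gc_t\big]\ \text{ a.s., for all }t\le T .
\end{equation}
Two solutions are identified when their flows $m$ agree $dt\otimes\P$-a.e.
\end{definition}

On a Brownian basis one may replace $\Gc_t$ by $\Gc_T$ in \eqref{eq:MF}, which is the conditioning used in \cite{HTZ}.

\subsection{Existence and uniqueness results}

Draw an arc from $j$ to $i$ if $F_i(z,x)$ depends on $x_j$ for some $z$. The strongly connected components of this graph partition $\{1,\dots,n\}$. We call them the \emph{blocks} of $F$.

\begin{definition}
A block $I$ is \emph{Lasry--Lions monotone} if there are weights $d_i>0$, $i\in I$, such that
\[
\sum_{i\in I}d_i\big(F_i(z,x)-F_i(z,x')\big)(x_i-x_i')\ge0
\]
for all $z$ and all $x,x'$ that agree outside $I$. It is \emph{submodular} if there are signs $\eps_i\in\{-1,1\}$, $i\in I$, such that $\eps_i\eps_jF_i(z,x)$ is nonincreasing in $x_j$, for all $z$ and all $i,j\in I$, including $i=j$.
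\end{definition}

\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item[$\mathrm{(i)}$] Every model has a solution.
\item[$\mathrm{(ii)}$] On some Brownian basis, every regular model has a solution.
\item[$\mathrm{(iii)}$] Every block of $F$ is Lasry--Lions monotone or submodular.
\end{enumerate}
In particular, if $\mathrm{(iii)}$ fails, then for every $T>0$ every Brownian basis carries a regular model with no solution.
\end{theorem}

\begin{theorem}\label{thm:unique}
Every model has exactly one solution if and only if every block of $F$ is Lasry--Lions monotone. If some block is not, then every Brownian basis carries a regular model with at least two solutions.
\end{theorem}

Both theorems are proved in Section \ref{sec:proofs}. In the examples below, $\Zs$ is a point.

\begin{example}
Let $n=1$. Solutions exist for all models if and only if $F$ is nondecreasing or nonincreasing. Thus $F(x)=c(x-\frac12)^2$ admits a Brownian model with no solution, for every $c\ne0$.
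\end{example}

\begin{example}
Let $n=2$ and $F(x)=Mx$ with $M_{12}M_{21}\neq0$. Condition $\mathrm{(iii)}$ reads
\[
\big(M_{11}\ge0,\ M_{22}\ge0,\ \det M\ge0\big)\quad\text{or}\quad\big(M_{11}\le0,\ M_{22}\le0,\ M_{12}M_{21}>0\big).
\]
If $M_{11}<0<M_{22}$, each population taken alone always has a solution. Any two-way coupling between them, however weak, destroys this property.
\end{example}

\begin{example}
Let $n\ge2$ and $F_i(x)=x_{i-1}$, with indices modulo $n$. There is a single block, and it is not Lasry--Lions monotone. Solutions exist for all models if and only if $n$ is even.
\end{example}

\begin{remark}
$\mathrm{(i)}$ Condition $\mathrm{(iii)}$ does not involve $T$ and is unchanged when $F$ is multiplied by a positive constant. Its sufficiency uses only the continuity of $F(z,\cdot)$.

\vspace{0.3em}
\noindent$\mathrm{(ii)}$ The theorems classify conditions on $F$ alone, over the non-Markovian data for which \eqref{eq:BEK} is designed. They do not exclude results that compare $F$ with a lower bound on $\partial_\ell f^i$, or that restrict the data in other ways. They also do not cover a dependence of $Y$ on $m$.
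\end{remark}

\subsection{Applications in mean-field games}\label{subsec:appl}

\subsubsection{A MFG of timing with multiple populations}

Fix a model. Each population consists of agents whose types $\ell$ are uniformly distributed on $[0,1]$. Given a $\G$-progressive flow $m$ with values in $[0,1]^n$, an agent of population $i$ and type $\ell$ solves
\begin{equation}\label{eq:timing}
\sup_{\tau\in\Tc}\ \E\bigg[Y^i_\tau+\int_0^\tau\big(f^i(t,\ell)+F_i(Z_t,m_t)\big)dt\bigg].
\end{equation}

\begin{definition}
The flow $m$ is a \emph{strong equilibrium} of the MFG of timing if there are stopping times $\tau^i_\ell$, jointly measurable in $(\ell,\omega)$ and optimal in \eqref{eq:timing} for a.e.\ $\ell$, such that $m^i_t=\E\big[\int_0^1\one_{\{\tau^i_\ell<t\}}d\ell\,\big|\,\Gc_t\big]$ for all $i$ and $t$.
\end{definition}

\begin{proposition}\label{prop:timing}
The strong equilibria of the MFG of timing are the flows of the solutions to \eqref{eq:MF}. Hence they exist for all models if and only if every block of $F$ is Lasry--Lions monotone or submodular.
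\end{proposition}

\begin{remark}
Here $m^i_t$ is the proportion of population $i$ that has left before time $t$. For one population, a nondecreasing $F$ describes a war of attrition and a nonincreasing $F$ describes a run.

In a regular model the reward is bounded, and jointly continuous in $\tau$ and in $m\in L^1(0,T)$. Our counterexample uses only $U$ and one coordinate of $W$, and the proof applies on every Brownian basis. Neither private randomization nor extra Brownian components in the common noise will therefore restore an equilibrium.
\end{remark}

\subsubsection{A MFG with singular control}

A \emph{control} is an $\F$-adapted, nondecreasing, left-continuous process $\Theta$ with $\Theta_0=0$ and $\Theta_T\le1$. Put $c^i(t,x)=\int_0^xf^i(t,\ell)d\ell$, which is strictly convex in $x$. Given $m$, an agent of population $i$ minimizes
\begin{equation}\label{eq:singular}
\E\bigg[\int_0^T\big(c^i(t,\Theta_t)+F_i(Z_t,m_t)\Theta_t\big)dt-\int_{[0,T)}Y^i_t\,d\Theta_t\bigg].
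\end{equation}
The flow $m$ is a \emph{strong equilibrium} if $m^i_t=\E[\Theta^i_t|\Gc_t]$ for all $i$ and $t$, for some minimizers $\Theta^i$.

\begin{proposition}\label{prop:singular}
The strong equilibria of the MFG with singular control are the flows of the solutions to \eqref{eq:MF}. Hence Theorems \ref{thm:main} and \ref{thm:unique} hold for this game too.
\end{proposition}

\section{The response of the representation to a change of generator}\label{sec:response}

Fix an admissible pair $(Y,f)$. For a bounded progressive process $p$, let $L^p$ represent $(Y,f+p)$; it exists by Theorem \ref{thm:BEK}. Set
\[
\Theta^p=0\vee\Lh^p\wedge1,\qquad \tau^p_\ell=\inf\{t:L^p_t>\ell\}\wedge T,\qquad
J^p_\ell(\tau)=\E\bigg[Y_\tau+\int_0^\tau\big(f(t,\ell)+p_t\big)dt\bigg].
\]
For $t\le T$ we have
\begin{equation}\label{eq:layer}
\{\tau^p_\ell<t\}=\{\Lh^p_t>\ell\},\qquad \Theta^p_t=\int_0^1\one_{\{\tau^p_\ell<t\}}d\ell .
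\end{equation}
The facts in the next proposition are essentially known. In particular, $\mathrm{(i)}$ is from \cite{BEK,BF}, and $\mathrm{(v)}$ is a simple case of the stability studied in \cite[Theorem 3.1]{HTZ}. We include the short proof.

\begin{proposition}\label{prop:response}
$\mathrm{(i)}$ The stopping time $\tau^p_\ell$ maximizes $J^p_\ell$. For all but countably many $\ell$ it is the only maximizer.

\vspace{0.3em}
\noindent$\mathrm{(ii)}$ Let $\tau_\ell$ be any maximizer of $J^p_\ell$, for $\ell$ in a countable dense subset of $(0,1)$. Then $\Theta^p_t=\sup\{\ell:\tau_\ell<t\}$ for all $t$, a.s., where $\sup\emptyset=0$. In particular, $\Theta^p$ does not depend on the choice of $L^p$.

\vspace{0.3em}
\noindent$\mathrm{(iii)}$ If $p\ge p'$ a.e., then $\Theta^p\le\Theta^{p'}$.

\vspace{0.3em}
\noindent$\mathrm{(iv)}$ We have $\E\int_0^T(p_t-p'_t)(\Theta^p_t-\Theta^{p'}_t)dt\le0$, with equality only if $\Theta^p=\Theta^{p'}$.

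\vspace{0.3em}
\noindent$\mathrm{(v)}$ If $p^k\to p$ in $L^1(dt\otimes\P)$, then $\Theta^{p^k}\to\Theta^p$ in $L^2(dt\otimes\P)$.
\end{proposition}

\begin{proof}
Inserting the representation of $Y_\tau$ gives $J^p_\ell(\tau)\le\E\int_0^T(f(t,\ell\vee\Lh^p_t)+p_t)dt$, with equality for $\tau=\tau^p_\ell$. So $\tau^p_\ell$ is a maximizer.

Let $\tau$ maximize $J^p_\ell$ and $\tau'$ maximize $J^{p'}_{\ell'}$. Add the inequalities $J^p_\ell(\tau\vee\tau')\le J^p_\ell(\tau)$ and $J^{p'}_{\ell'}(\tau\wedge\tau')\le J^{p'}_{\ell'}(\tau')$. The terms in $Y$ cancel, and
\begin{equation}\label{eq:cross}
\E\int_0^T\one_{\{\tau<t\le\tau'\}}\big(f(t,\ell)-f(t,\ell')+p_t-p'_t\big)dt\le0 .
\end{equation}
Thus $\tau'\le\tau$ a.s.\ when $p\ge p'$ and $\ell>\ell'$. This gives $\mathrm{(ii)}$ and $\mathrm{(iii)}$. It also gives uniqueness in $\mathrm{(i)}$ at each continuity point of $\ell\mapsto\E[\tau^p_\ell]$.

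For $\mathrm{(iv)}$, add $J^p_\ell(\tau^{p'}_\ell)\le J^p_\ell(\tau^p_\ell)$ to the same inequality with $p,p'$ exchanged, and integrate over $\ell\in[0,1]$ using \eqref{eq:layer}. In case of equality, $\tau^{p'}_\ell$ maximizes $J^p_\ell$ for a.e.\ $\ell$, and $\mathrm{(ii)}$ applies.

For $\mathrm{(v)}$, let $\ell>\ell'$. By \eqref{eq:cross}, the integral of the positive function $f(\cdot,\ell)-f(\cdot,\ell')$ over the set $\{\Lh^{p^k}>\ell,\ \Lh^p\le\ell'\}$ is at most $\|p^k-p\|_{L^1}$. So the measure of this set tends to $0$, and likewise with $p^k,p$ exchanged. Taking $\ell,\ell'$ in a fine grid of $[0,1]$ gives convergence in measure, which suffices.
\end{proof}

We next describe generators under which agents effectively choose between two dates, $s$ and $\sigma$. The difficulty is that rewards are continuous in time, so an agent might wait a little after $s$ to see what the others do. Part $\mathrm{(iii)}$ of the lemma below rules this out.

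For the rest of this section we work in the filtration $\G$ alone, with $Y=0$. Let $0<s<s'<T$, let $\sigma\le T$ be a stopping time, and let $C_1>0$. On the event $\{\sigma>s\}$ we assume:
\begin{equation}\label{eq:window}
\begin{gathered}
\sigma\ge s+2(s'-s),\qquad D:=\E[\sigma-s\,|\,\Gc_{s'}]\ \text{ is $\Gc_s$-measurable},\\
\kappa:[0,1]\to\R\ \text{ is $\Gc_s$-measurable, continuous, strictly increasing, and }|\kappa|\le C_1D .
\end{gathered}
\end{equation}
Put $B=C_0+C_1+2$. For $\ell\in[0,1]$ define
\begin{equation}\label{eq:gen}
f(t,\ell)=
\begin{cases}
\ell+B,& t<s\wedge\sigma,\\[2pt]
\dfrac{\kappa(\ell)}{D}+B-\dfrac{BD}{s'-s}\one_{\{t<s'\}},& s\le t<\sigma,\\[6pt]
\ell-B,& t\ge\sigma,
\end{cases}
\end{equation}
and extend $f$ continuously to $\ell\in\R$ with slope one. Then $(0,f)$ is admissible, and $\int_0^T|f(t,\ell)|dt\le C(1+|\ell|)$ with $C$ depending only on $B$ and $T$.

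\begin{lemma}\label{lem:window}
Let $p$ be $\G$-progressive with $|p|\le C_0$. Write $\Theta=\Theta^p$ and, on $\{\sigma>s\}$, $\bar p=\E[\int_s^\sigma p_tdt\,|\,\Gc_{s'}]$.

\vspace{0.3em}
\noindent$\mathrm{(i)}$ We have $\Theta=0$ on $[0,s\wedge\sigma]$ and $\Theta=1$ on $(\sigma,T]$. On $\{\sigma>s\}$, the process $\Theta$ is constant on $[s',\sigma]$.

\vspace{0.3em}
\noindent The next two statements are understood on $\{\sigma>s\}$.

\vspace{0.3em}
\noindent$\mathrm{(ii)}$ If $\bar p$ is $\Gc_s$-measurable, then on $(s,\sigma]$ the process $\Theta$ equals the Lebesgue measure of $\{\ell\in[0,1]:\kappa(\ell)+\bar p<0\}$.

\vspace{0.3em}
\noindent$\mathrm{(iii)}$ Suppose that there are $\Gc_s$-measurable continuous functions $a,b:[0,1]\to\R$ with
\begin{gather}
p_t=a(\Theta_t)\ \text{ for a.e. }t\in(s,s'),\qquad \E\Big[\int_{s'}^\sigma p_tdt\,\Big|\,\Gc_{s'}\Big]=b(\Theta_{s'}),\label{eq:ab}\\
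|a|\le C_0,\qquad (s'-s)|a(x)-a(x')|\le\tfrac12|\kappa(x)-\kappa(x')| .\label{eq:asmall}
\end{gather}
Suppose also that $\Gamma:=\kappa+(s'-s)a+b$ is negative on $[0,u^*)$ and positive on $(u^*,1]$, for a $\Gc_s$-measurable $u^*\in[0,1]$. Then $\Theta=u^*$ on $(s,\sigma]$.
\end{lemma}

\begin{proof}
Let $\ell\in(0,1)$ be rational and write $\tau_\ell=\tau^p_\ell$.

\vspace{0.3em}
\noindent$\mathrm{(i)}$ The process $f(\cdot,\ell)+p$ is positive before $s\wedge\sigma$ and on $[s',\sigma)$, and negative elsewhere. Given $\tau$, consider the stopping time equal to $\tau\vee s$ on $\{\sigma>s,\ \tau<s'\}$ and to $\sigma$ otherwise. Its reward is strictly larger wherever it differs from $\tau$. Hence $\tau_\ell=\sigma$ on $\{\sigma\le s\}$, and $\tau_\ell\in[s,s')\cup\{\sigma\}$ on $\{\sigma>s\}$. This proves $\mathrm{(i)}$.

\vspace{0.3em}
\noindent$\mathrm{(ii)}$ From now on we work on $\{\sigma>s\}$. For a stopping time $\tau$ of the above form, the expected gain given $\Gc_{s'}$ over stopping at $s$ is
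\begin{equation}\label{eq:gain}
\int_s^\tau\big(f(t,\ell)+p_t\big)dt\ \ \text{ if }\tau<s',\qquad\quad \kappa(\ell)+\bar p\ \ \text{ if }\tau=\sigma .
\end{equation}
The first expression is negative unless $\tau=s$. If $\bar p$ is $\Gc_s$-measurable, it follows that $\tau_\ell=s$ on $\{\kappa(\ell)+\bar p<0\}$ and $\tau_\ell=\sigma$ on $\{\kappa(\ell)+\bar p>0\}$.

\vspace{0.3em}
\noindent$\mathrm{(iii)}$ Put $x=\Theta_{s'}$. We first show that $x\le u^*$. Let $\bar u$ be the supremum of the rationals $\ell\in(0,1)$ with $\P[x>\ell\,|\,\Gc_s]>0$, or $0$ if there is none. Then $\bar u$ is $\Gc_s$-measurable and $x\le\bar u$ a.s. On $\{\tau_\ell<s'\}=\{x>\ell\}$, replacing $\tau_\ell$ by $\sigma$ changes the gain \eqref{eq:gain} by
\[
\kappa(\ell)-\int_s^{\tau_\ell}f(t,\ell)dt+\int_{\tau_\ell}^{s'}a(\Theta_t)dt+b(x)
\ \ge\ \kappa(\ell)+(s'-s)\min_{[\ell,\bar u]}a+\min_{[\ell,\bar u]}b\ =:\ \Gamma_\ell .
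\]
Here we used that $-f\ge C_0\ge a$ on $[s,s')$, and that $\ell<\Theta_t\le\bar u$ on $(\tau_\ell,s']$. The event $\{\ell<\bar u,\ \Gamma_\ell>0\}$ belongs to $\Gc_s$, so we may make the replacement on it. Since $\P[x>\ell\,|\,\Gc_s]>0$ there and $\tau_\ell$ is optimal, this event is null. Letting $\ell\uparrow\bar u$ gives $\Gamma(\bar u)\le0$ on $\{\bar u>0\}$. Hence $x\le\bar u\le u^*$.

It remains to show that the $\Gc_s$-measurable variable $u=\Theta_{s+}$ is at least $u^*$. On $\{u<u^*\}$ we have $u\le\Theta_t\le x\le u^*$ for $t\in(s,s']$, so \eqref{eq:ab} and \eqref{eq:asmall} give
\[
\kappa(u)+\bar p\ \le\ \Gamma(x)-\tfrac12\big(\kappa(x)-\kappa(u)\big).
\]
As a function of $x\in[u,u^*]$, the right side is continuous and negative. It is therefore at most $-\delta$ for a $\Gc_s$-measurable $\delta>0$. On the event $\{u<u^*,\ u<\ell,\ \kappa(\ell)-\kappa(u)<\delta\}\in\Gc_s$ we have $\tau_\ell>s$, and both expressions in \eqref{eq:gain} are negative. Stopping at $s$ would be strictly better there, so the event is null for each rational $\ell$. Hence $u\ge u^*$.
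\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of sufficiency in Theorems \ref{thm:main} and \ref{thm:unique}}

Fix a model. For a bounded $\G$-progressive $p$, let $\Rc_i(p)$ be the $\G$-optional projection of the process $\Theta^p$ associated with $(Y^i,f^i)$. Parts $\mathrm{(iii)}$--$\mathrm{(v)}$ of Proposition \ref{prop:response} remain true with $\Rc_i(p)$ in place of $\Theta^p$. Solving \eqref{eq:MF} amounts to solving
\[
m^i=\Rc_i\big(F_i(Z,m)\big)\quad dt\otimes\P\text{-a.e.},\qquad i=1,\dots,n,
\]
since one can then take the right side as a version of $m^i$.

Order the blocks so that the components of $F$ in each block depend only on that block and the preceding ones. We solve for the blocks in turn. Let $I$ be the current one, with the flows of the preceding blocks fixed. Let $\K$ be the set of classes of $\G$-progressive $[0,1]^I$-valued processes. For $m\in\K$ put $G(m)=(F_i(Z,m))_{i\in I}$, and let $\Rc=(\Rc_i)_{i\in I}$ act componentwise. We seek a fixed point of $\Rc\circ G$ in $\K$.

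\vspace{0.5em}
\noindent\textbf{Step 1. A submodular block.}
Write $m\preceq m'$ if $\eps_im^i\le\eps_i m'^i$ a.e.\ for all $i\in I$. Essential suprema and infima make $\K$ a complete lattice. If $m\preceq m'$, then $\eps_iG_i(m)\ge\eps_iG_i(m')$, and so $\Rc(G(m))\preceq\Rc(G(m'))$ by Proposition \ref{prop:response}$\mathrm{(iii)}$. Tarski's theorem gives a fixed point.

\vspace{0.5em}
\noindent\textbf{Step 2. A Lasry--Lions monotone block.}
Use the inner product $\langle x,x'\rangle=\sum_{i\in I}d_i\E\int_0^Tx^i_tx'^i_tdt$. The maps $G$ and $-\Rc$ are continuous and monotone for it. For a finite sub-$\sigma$-field $\mathcal A$ of the $\G$-progressive $\sigma$-field, let $\Pi_{\mathcal A}$ be the orthogonal projection on the $\mathcal A$-measurable processes. Brouwer's theorem gives $m_{\mathcal A}\in\K$ and $p_{\mathcal A}$ with
\[
p_{\mathcal A}=\Pi_{\mathcal A}G(m_{\mathcal A}),\qquad m_{\mathcal A}=\Pi_{\mathcal A}\Rc(p_{\mathcal A}).
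\]
In particular $\langle G(m_{\mathcal A}),m_{\mathcal A}\rangle=\langle p_{\mathcal A},m_{\mathcal A}\rangle=\langle p_{\mathcal A},\Rc(p_{\mathcal A})\rangle$.

Direct the $\mathcal A$'s by inclusion. Along a subnet, this common value tends to some $c$, and $m_{\mathcal A}\to m\in\K$ and $p_{\mathcal A}\to p$ weakly, with $p$ bounded. Since $\Pi_{\mathcal A}$ tends strongly to the identity, also $G(m_{\mathcal A})\to p$ and $\Rc(p_{\mathcal A})\to m$ weakly. Monotonicity now gives, for all $x\in\K$ and all bounded $\G$-progressive $p'$,
\[
c-\langle p,m\rangle+\langle p-G(x),m-x\rangle\ge0,\qquad c-\langle p,m\rangle+\langle p-p',m-\Rc(p')\rangle\le0 .
\]
The choices $x=m$ and $p'=p$ show that $c=\langle p,m\rangle$. Taking $p'=p+\delta v$ with $v$ bounded and $\delta\downarrow0$ gives $m=\Rc(p)$. Taking $x=m+\delta(x'-m)$ with $\delta\downarrow0$ gives $\langle p-G(m),m-x'\rangle\ge0$ for all $x'\in\K$. For $x'=\Rc(G(m))$, this forces equality in Proposition \ref{prop:response}$\mathrm{(iv)}$. Hence $\Rc(G(m))=\Rc(p)=m$.

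If $m,m'$ are two fixed points, then $\langle G(m)-G(m'),m-m'\rangle$ is both nonnegative and nonpositive. The same equality case gives $m=m'$.

\vspace{0.5em}
This proves $\mathrm{(iii)}\Rightarrow\mathrm{(i)}$ in Theorem \ref{thm:main} and sufficiency in Theorem \ref{thm:unique}. The implication $\mathrm{(i)}\Rightarrow\mathrm{(ii)}$ is trivial. \qed

\subsection{Finite networks}

We turn to necessity. Let $\e_1,\dots,\e_n$ be the canonical basis of $\R^n$. For $z\in\Zs$ and a smooth probability density $\varphi$ with compact support in $(0,1)^n$, put
\[
F^{z,\varphi}(x)=\int F(z,\zeta+x)\varphi(\zeta)d\zeta .
\]
This function is smooth near $0$. Let $\Mc$ be the set of all Jacobian matrices $DF^{z,\varphi}(0)$. It contains the Jacobians of the usual mollifications of $F(z,\cdot)$ at interior points. Consequently:
\begin{itemize}
\item if $M_{ij}=0$ for all $M\in\Mc$, then $F_i$ does not depend on $x_j$;
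\item if $\eps_i\eps_jM_{ij}\le0$ for all $M\in\Mc$ and $i,j\in I$, then the block $I$ is submodular;
\item if $d_i>0$ and $\sum_{i\in I}d_ia_i(Ma)_i\ge0$ for all $M\in\Mc$ and $a\in\R^I$, then $I$ is Lasry--Lions monotone.
\end{itemize}
Here vectors of $\R^I$ are extended by zero.

A \emph{network} consists of a finite set $S$ of nodes, a population $\iota(g)$ for each node $g$, and a finite list of \emph{scenarios} $q=(\alpha_q,A_q,z_q,\varphi_q)$, with weights $\alpha_q>0$ and sets $A_q\subset S$. Write $F^q=F^{z_q,\varphi_q}$ and $M^q=DF^q(0)$. The \emph{matrix} of the network is
\[
Q_{gh}=\sum_{q:\ g,h\in A_q}\alpha_qM^q_{\iota(g)\iota(h)},\qquad g,h\in S .
\]
Later, nodes will be groups of agents. A scenario will be an outcome of the common noise in which only the decisions of the groups in $A_q$ matter.

\begin{lemma}\label{lem:A}
If a block $I$ is not Lasry--Lions monotone, there are a network with populations in $I$ and a vector $y\in\{-1,1\}^S$ such that $y_g(Qy)_g<0$ for every $g\in S$.
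\end{lemma}

\begin{proof}
Consider the convex cone of finite sums of vectors $(a_i(Ma)_i)_{i\in I}$, with $a\in\R^I$ and $M\in\Mc$. Suppose that it misses the open negative orthant. By separation there is a nonzero $d\ge0$ with $\sum_id_ia_i(Ma)_i\ge0$ for all $a$ and $M$. If $d_j=0<d_i$, then the choice $a=\e_i+t\e_j$, $t\in\R$, shows that $M_{ij}=0$ for all $M$. So no arc leads from $\{d=0\}$ to $\{d>0\}$. Since $I$ is strongly connected, all $d_i$ are positive. Then $I$ is Lasry--Lions monotone, a contradiction.

There are therefore finitely many pairs $(a^k,M^k)$ with
\begin{equation}\label{eq:neg}
\sum_ka^k_i(M^ka^k)_i<0\qquad\text{for every }i\in I .
\end{equation}
After a perturbation and a rescaling, the $a^k_i$ are integers, bounded in absolute value by an integer $\bar a\ge1$. After adjoining the pairs $(-a^k,M^k)$, we also have $\sum_kM^ka^k=0$.

Let $\mathsf C=\Z/2\bar a\Z$, and choose functions $\chi_{k,i}:\mathsf C\to\{-1,1\}$ that take the value $1$ exactly $\bar a+a^k_i$ times. The nodes are the triples $g=(i,c,\eps)\in I\times\mathsf C\times\{-1,1\}$, with $\iota(g)=i$ and $y_g=\eps$. The scenarios are indexed by the pairs $(k,c')$ with $c'\in\mathsf C$. They have weight $1$, matrix $M^k$, and
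\[
A_{(k,c')}=\{(i,c,\eps):\chi_{k,i}(c+c')=\eps\}.
\]
The sum of $y$ over the nodes of population $j$ in $A_{(k,c')}$ is $2a^k_j$. The node $g=(i,c,\eps)$ lies in $A_{(k,c')}$ for exactly $\bar a+\eps a^k_i$ values of $c'$. Hence
\[
(Qy)_g=2\sum_k(\bar a+\eps a^k_i)(M^ka^k)_i=2\eps\sum_ka^k_i(M^ka^k)_i ,
\]
and we conclude by \eqref{eq:neg}.
\end{proof}

In the next lemma node $0$ is an input, node $1$ is an output, and the other nodes are auxiliary. P-matrices are recalled in Appendix \ref{app:B}.

\begin{lemma}\label{lem:B}
Suppose that a block $I$ is neither Lasry--Lions monotone nor submodular. Then there are two networks, indexed by $\theta\in\{-1,1\}$, with the same nodes $S=\{0,1,\dots,N\}$, the same map $\iota$, and the same total weight $\alpha=\sum_q\alpha_q$, such that $\iota(0)=\iota(1)$ and the following holds. Let $Q^\theta$ be their matrices, $S_0=\{0,1\}$ and $S'=\{2,\dots,N\}$. For some diagonal matrix $\Lambda=\mathrm{diag}(\lambda_g)_{g\in S'}$ with $\lambda_g>0$, both $P^\theta:=\Lambda+Q^\theta_{S'S'}$ are P-matrices, and the Schur complements
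\[
\Sigma^\theta=Q^\theta_{S_0S_0}-Q^\theta_{S_0S'}(P^\theta)^{-1}Q^\theta_{S'S_0}
\]
satisfy
\begin{equation}\label{eq:Sigma}
\theta\,\Sigma^\theta_{10}<0,\qquad -\Sigma^\theta_{11}>\max_{\theta'=\pm1}\big(4|\Sigma^{\theta'}_{01}|+2|\Sigma^{\theta'}_{00}|\big).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. Feedback.}
Let $Q,y$ be given by Lemma \ref{lem:A}. Adding the positive diagonal entries $-(Qy)_g/y_g$ to $Q$ gives a singular matrix. By \eqref{eq:det}, $Q$ has a negative principal minor. Take a minimal set $J$ with $\det Q_{JJ}<0$, and restrict the network to $J$. Call one of its nodes $1$, and let $J'=J\setminus\{1\}$ and $i_0=\iota(1)$.

Add $\lambda>0$ to the diagonal entries indexed by $J'$. By minimality and \eqref{eq:det}, the submatrix on $J'$ becomes a P-matrix. For small $\lambda$ the full determinant remains negative. So the Schur complement at node $1$ is a negative number $-c$.

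\vspace{0.3em}
\noindent\textbf{Step 2. Transmission.}
For $i,j\in I$ and $M\in\Mc$ with $M_{ij}\ne0$, draw an arc from $j$ to $i$ carrying the sign of $-M_{ij}$. This signed multigraph is strongly connected. Suppose that all closed walks through $i_0$ have positive sign. Then all walks from $i_0$ to $j$ have the same sign $\eps_j$, and $\eps_i\eps_jM_{ij}\le0$ for all $M$. This is excluded, since $I$ is not submodular. So there is a negative closed walk through $i_0$, and following it twice gives a positive one.

For each $\theta$ we thus have populations $i_0=j_0,j_1,\dots,j_\nu=i_0$, with $\nu\ge1$, and matrices $M^l\in\Mc$ such that $\prod_{l=1}^\nu(-M^l_{j_lj_{l-1}})$ has sign $\theta$. Introduce a node $0$ of population $i_0$. Form a path $0=w_0,w_1,\dots,w_\nu=1$ with new interior nodes and $\iota(w_l)=j_l$. For each $l\ge1$ take a scenario with weight $1$, set $\{w_{l-1},w_l\}$ and matrix $M^l$.

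The matrix of this path is tridiagonal. Add a large $\lambda'$, the same for both $\theta$, to its interior diagonal entries, so that the interior submatrix $\widetilde P$ is a P-matrix. By Cramer's rule, the Schur complement $\widetilde\Sigma^\theta$ at the two endpoints satisfies
\[
\widetilde\Sigma^\theta_{10}=-\frac{1}{\det\widetilde P}\prod_{l=1}^\nu\big(-M^l_{j_lj_{l-1}}\big),
\]
where an empty determinant is $1$. Hence $\theta\widetilde\Sigma^\theta_{10}<0$.

\vspace{0.3em}
\noindent\textbf{Step 3. Assembly.}
Let $S'$ be the disjoint union of $J'$ and the interiors of the two paths. Network $\theta$ has the scenarios of Step 1, together with those of path $\theta$ with their weights multiplied by $\delta>0$. Put $\lambda_g=\lambda$ on $J'$ and $\lambda_g=\delta\lambda'$ on the rest of $S'$. Then $P^\theta$ is block diagonal with three P-matrix blocks, and
\[
\Sigma^\theta=\begin{pmatrix}0&0\\0&-c\end{pmatrix}+\delta\,\widetilde\Sigma^\theta .
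\]
This gives \eqref{eq:Sigma} for small $\delta$. If necessary, a scenario with $A_q=\emptyset$ equalizes the total weights.
\end{proof}

\subsection{Construction of a model without solution}\label{subsec:model}

Assume that Theorem \ref{thm:main}$\mathrm{(iii)}$ fails. Fix a Brownian basis, a point $z_0\in\Zs$, and the networks of Lemma \ref{lem:B}. Put
\[
R_0=\tfrac12,\qquad R_1=1,\qquad R_g=R:=1+\max_\theta\big\|(P^\theta)^{-1}Q^\theta_{S'S_0}\big\|\quad(g\in S'),
\]
where $\|\cdot\|$ is the operator norm for the sup norms, and let $\Yc=\prod_{g\in S}[-R_g,R_g]$.

The model has stages $k\ge k_0$, and stage $k+1$ takes place \emph{before} stage $k$. The integer $k_0$ is taken large enough for finitely many requirements stated below. Constants in $O(\cdot)$ depend neither on $k$ nor on $k_0$.

\vspace{0.5em}
\noindent\textbf{Step 1. Dates and common randomness.}
Put
\[
r_k=2^{-k},\qquad t_k=r_k^2,\qquad s_{k,0}=t_k,\qquad s_{k,g}=t_k\Big(1+\frac{g-1}{N}\Big)\quad(1\le g\le N+1).
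\]
Thus $s_{k,N+1}=2t_k$ and $t_{k-1}=4t_k$. We require $t_{k_0-1}\le T/2$. For each $k\ge k_0-1$, choose three independent functions of the increment $W^1_{t_k}-W^1_{t_k/2}$: a fair sign $\theta_k$, a variable $\eta_k$ uniform on $(-\frac12,\frac12)$, and a variable $V_{k+1}$ uniform on $(0,1)$. Then
\begin{equation}\label{eq:indep}
(V_k,\theta_{k-1},\eta_{k-1})\ \text{ is $\Gc_{t_{k-1}}$-measurable and independent of }\Gc_{2t_k}.
\end{equation}

Let $\pi_k=r_k\alpha/(T-t_{k-1})$, and require $\pi_k\le\frac12$. For $k\ge k_0$ we say that \emph{alarm $k$ rings} if $V_k\le\pi_k$. In that case we use $V_k/\pi_k$ to draw a scenario $q_k$ of network $\theta_k$, with probabilities $\alpha_q/\alpha$, and then a point $\zeta_k$ with density $\varphi_{q_k}$.

Since $\sum_k\pi_k<\infty$, a.s.\ finitely many alarms ring. Let $K$ be the largest index of an alarm that rings and put $\rho=t_{K-1}$. If none rings, put $\rho=T$. Then $\rho$ is a $\G$-stopping time, and
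\[
\Om_k:=\{\rho>t_k\}=\bigcap_{j>k}\{V_j>\pi_j\}\in\Gc_{t_k},\qquad \P[\Om_k]>0 .
\]
Set $Z_t=z_0$ for $t\le\rho$, and $Z_t=z_{q_K}$ for $t>\rho$.

\vspace{0.5em}
\noindent\textbf{Step 2. Groups.}
For $k\ge k_0$ and $1\le g\le N$ there is a group $(k,g)$ in population $\iota(g)$, with mass $2r_kR_g$. We use $(k,0)$ as a second name for the group $(k+1,1)$, whose mass is indeed $2r_kR_0$. In this way the output of each stage is the input of the next one in time.

The \emph{deadline} of $(k,g)$ is $t_{k-1}$, except that for $k>k_0$ the deadline of $(k,1)$ is $t_{k-2}$. If $\rho<T$, the groups $(K,g)$ with $g\in A_{q_K}$ are called \emph{selected}. Let $\sigma_{k,g}=T$ if $(k,g)$ is selected. Otherwise let $\sigma_{k,g}$ be the minimum of $\rho$ and the deadline. The deadline of a selected group is at least $\rho$, so $\sigma_{k,g}$ is a $\G$-stopping time.

For $g\ge1$ we have $\{\sigma_{k,g}>s_{k,g}\}=\Om_k$. On this event $\sigma_{k,g}\ge t_{k-1}$, and by \eqref{eq:indep}
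\[
D_{k,g}:=\E\big[\sigma_{k,g}-s_{k,g}\,\big|\,\Gc_{s_{k,g+1}}\big]\ \ge\ 2r_k^2
\]
is a function of $\theta_k$. So the first line of \eqref{eq:window} holds with $(s,s',\sigma)=(s_{k,g},s_{k,g+1},\sigma_{k,g})$.

Let $\mu^i=O(r_{k_0})$ be the total mass of the groups of population $i$. The remaining mass $1-\mu^i$ is a \emph{reserve}. Its only role is to move $m$ close to $\zeta_K$ at time $\rho$, by releasing the mass
\[
\xi^i=\zeta^i_K-\mu^i+r_K\sum_{g\in A_{q_K},\ \iota(g)=i}R_g .
\]
We set $\xi^i=0$ if $\rho=T$. The finitely many densities $\varphi_q$ have compact support in $(0,1)^n$, so $0\le\xi^i\le1-\mu^i$ for large $k_0$.

\vspace{0.5em}
\noindent\textbf{Step 3. The static game of a stage.}
A vector $y\in\Yc$ describes the situation in which a mass $r_k(R_g+y_g)$ of each group $(k,g)$ stops early. Let $\bar m_k\in\R^n$ be the vector of total masses of the groups whose deadline is at most $t_k$. For $t\in(t_k,t_{k-1}]$ put
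\[
\mathsf m_k(t,y)=\bar m_k+r_k\sum_{g\in S:\ s_{k,g}<t}(R_g+y_g)\,\e_{\iota(g)} .
\]
For $g\in S$ define
\begin{equation}\label{eq:H}
H^{k,\theta}_g(y)=\frac1{r_k^2}\int_{s_{k,g}}^{t_{k-1}}F_{\iota(g)}\big(z_0,\mathsf m_k(t,y)\big)dt
+\frac1{r_k}\sum_{q:\ g\in A_q}\alpha_q\,F^q_{\iota(g)}\Big(r_k\sum_{h\in A_q}y_h\e_{\iota(h)}\Big),
\end{equation}
where $q$ runs over the scenarios of network $\theta$. The first term has Lipschitz constant $O(r_k)$ in $y$, and the $F^q$ are smooth near $0$. Hence
\begin{equation}\label{eq:lin}
E(y):=H^{k,\theta}(y)-H^{k,\theta}(0)-Q^\theta y\quad\text{has Lipschitz constant $O(r_k)$ on }\Yc .
\end{equation}
We omit the indices $k,\theta$ when they are clear. For $g\in S'$ let
\[
\Phi_g(y)=\lambda_gy_g+H_g(y)-H_g(0).
\]
Call $y\in\Yc$ \emph{balanced at $g$} if $\Phi_g(y)\le0$ whenever $y_g>-R$, and $\Phi_g(y)\ge0$ whenever $y_g<R$.

\begin{lemma}\label{lem:static}
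For large $k_0$, the following holds for all $k\ge k_0$ and both $\theta$.

\vspace{0.3em}
\noindent$\mathrm{(i)}$ For $1\le g\le N$, any choice of the coordinates $y_0,\dots,y_g$ has a unique completion $v_g(y_0,\dots,y_g)\in\Yc$ that is balanced at every $h>g$. The map $v_g$ is continuous. For $g\ge2$, the function $y_g\mapsto\Phi_g(v_g(y_0,\dots,y_g))$ is strictly increasing.

\vspace{0.3em}
\noindent$\mathrm{(ii)}$ Let $\Hb_j=H_j\circ v_1$ for $j=0,1$. Then $\Hb_j(y_0,y_1)-\Sigma^\theta_{j0}y_0-\Sigma^\theta_{j1}y_1$ has Lipschitz constant $O(r_k)$.
\end{lemma}

\begin{proof}
$\mathrm{(i)}$ Let $y\ne y'$ have the same coordinates $0$ and $1$. By \eqref{eq:FP} and \eqref{eq:lin}, for large $k$,
\begin{equation}\label{eq:Pprop}
\max_{h\in S'}\ (y_h-y'_h)\big(\Phi_h(y)-\Phi_h(y')\big)>0 .
\end{equation}
The term with index $h$ is nonpositive if $y_h=y_h'$, or if both vectors are balanced at $h$. This proves uniqueness. It also proves strict monotonicity, because there only the term with index $g$ can be positive.

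Existence follows from Brouwer's theorem, applied to the map that replaces each $y_h$, $h>g$, by the projection of $y_h-\Phi_h(y)$ on $[-R,R]$. Being balanced is a closed condition, so uniqueness and compactness give continuity.

\vspace{0.3em}
\noindent$\mathrm{(ii)}$ By \eqref{eq:lin} and the choice of $R$, the map
\[
y_{S'}\longmapsto-(P^\theta)^{-1}\big(Q^\theta_{S'S_0}y_{S_0}+E_{S'}(y)\big)
\]
is a contraction of $[-R,R]^{S'}$ into itself for large $k$, with constant $O(r_k)$. At its fixed point all $\Phi_h$ vanish, so the fixed point is the completion given by $v_1$. As a function of $y_{S_0}$, it differs from $-(P^\theta)^{-1}Q^\theta_{S'S_0}y_{S_0}$ by a map with Lipschitz constant $O(r_k)$. Insert this in \eqref{eq:lin}.
\end{proof}

\noindent\textbf{Step 4. The generators.}
For $x\in[-\frac12,\frac12]$ put $\psi_{k_0-1}(x)=0$ and, for $k\ge k_0$,
\begin{align*}
\psi_k(x)&=\E\Big[\Hb^{k,\theta_k}_0\big(x,\theta_k\sgn(x-\eta_k)\big)\Big]\\
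&=\frac12\sum_{\theta=\pm1}\Big(\big(\tfrac12+x\big)\Hb^{k,\theta}_0(x,\theta)+\big(\tfrac12-x\big)\Hb^{k,\theta}_0(x,-\theta)\Big).
\end{align*}
This will be the expected reaction of stage $k$ on its input group. By Lemma \ref{lem:static}$\mathrm{(ii)}$, its Lipschitz constant is at most $\max_\theta(2|\Sigma^\theta_{01}|+|\Sigma^\theta_{00}|)+O(r_k)$.

For $\ell\in[0,1]$, and with the notation $w=R_g(2\ell-1)$, define
\begin{align}
\kappa_{k,g}(\ell)&=r_k^2\big(\lambda_gw-H^{k,\theta_k}_g(0)\big),\qquad g\ge2,\label{eq:kaux}\\
\kappa_{k,1}(\ell)&=-r_k^2\big(\Hb^{k,\theta_k}_1(\eta_k,w)+4(1-\pi_k)\psi_{k-1}(w/2)\big).\label{eq:klead}
\end{align}
These functions are continuous and $\Gc_{t_k}$-measurable. For large $k_0$ they increase with slope at least $c\,r_k^2$, for a constant $c>0$. For $g=1$ this follows from Lemma \ref{lem:static}$\mathrm{(ii)}$ and the second inequality in \eqref{eq:Sigma}.

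If the values of $F$ and $F^q$ in \eqref{eq:H} are replaced by $1$, then $r_k^2H_g$ becomes $D_{k,g}$ for $g\ge2$, and $-\kappa_{k,1}$ becomes $D_{k,1}$. As $D_{k,g}\ge2r_k^2$, it follows that $|\kappa_{k,g}|\le C_1D_{k,g}$ with $C_1=C_0+R\max_g\lambda_g$. So \eqref{eq:window} holds, and \eqref{eq:gen} defines a generator $f_{k,g}$ for each group, with a common constant $B$.

For each population $i$, divide $(1-\mu^i,1]$ into disjoint sets $\mathcal U_{k,g}$, one for each of its groups, whose lengths are the masses of the groups. Set $Y^i=0$ and
\[
f^i(t,\ell)=
\begin{cases}
f_{k,g}(t,\ell)&\text{on }\{U\in\mathcal U_{k,g}\},\\
\ell+B-2B\,\one_{\{t\ge\rho,\ U\le\xi^i\}}&\text{on }\{U\le1-\mu^i\}.
\end{cases}
\]
This defines a regular model.

\subsection{Proof of necessity in Theorem \ref{thm:main}}

Suppose that the model of Section \ref{subsec:model} has a solution $(L,m)$, and put $p^i=F_i(Z,m)$. Identities involving $m$ are meant $dt\otimes\P$-a.e.

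\vspace{0.5em}
\noindent\textbf{Step 1. Decomposition of the flow.}
Let $\Theta^{k,g}$ be the process of Lemma \ref{lem:window} for the generator $f_{k,g}$ and $p=p^{\iota(g)}$. For $\ell\in(0,1)$, the reward process of this group is bounded, continuous and $\G$-adapted. Its Snell envelope in $\G$ is also an $\F$-supermartingale, because $W$ is an $\F$-Brownian motion. Hence an optimal $\G$-stopping time is optimal in $\Tc$, even conditionally on $\Fc_0$. In the reserve it is pathwise optimal to stop at $\rho$ if $U\le\xi^i$, and at $T$ otherwise.

Pasting these stopping times according to the value of $U$ gives a maximizer for population $i$. By Proposition \ref{prop:response}$\mathrm{(ii)}$ and the independence of $U$ and $W$,
\begin{equation}\label{eq:flow}
m^i_t=\xi^i\one_{\{t>\rho\}}+\sum_{k\ge k_0}\ \sum_{g\ge1,\ \iota(g)=i}2r_kR_g\,\Theta^{k,g}_t .
\end{equation}
On $\Om_k$ define $y^k\in\Yc$ by
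\[
y^k_g=R_g\big(2\Theta^{k,g}_{s_{k,g+1}}-1\big)\quad(g\ge1),\qquad y^k_0=\tfrac12y^{k+1}_1 .
\]
By Lemma \ref{lem:window}$\mathrm{(i)}$, after $\rho$ the groups that are not selected have stopped entirely, while a selected group $(K,g)$ retains the mass $r_K(R_g-y^K_g)$. The definition of $\xi^i$ then gives
\begin{equation}\label{eq:after}
m_t=\zeta_K+r_K\sum_{g\in A_{q_K}}y^K_g\,\e_{\iota(g)},\qquad t>\rho .
\end{equation}

\noindent\textbf{Step 2. Backward induction.}
Call the group $(k,g)$ \emph{prompt} if $\Theta^{k,g}$ is constant on $(s_{k,g},\sigma_{k,g}]$, a.s.\ on $\Om_k$. We claim that for every $k\ge k_0$ the groups $(k,1),\dots,(k,N)$ are prompt and, a.s.\ on $\Om_k$,
\begin{equation}\label{eq:claim}
y^k=v_1(y^k_0,y^k_1),\qquad y^k_1=\theta_k\sgn(y^k_0-\eta_k).
\end{equation}
Here $v_g,H,\Hb,\Phi$ carry the indices $(k,\theta_k)$. Note that $y^k_0\neq\eta_k$ a.s., since $y^k_0$ is $\Gc_{2t_{k+1}}$-measurable and \eqref{eq:indep} holds.

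We argue by induction on $k$, that is, backward in time. Assume that $k=k_0$, or that the claim holds for $k-1$. We work on $\Om_k$ and treat the nodes $g=N,\dots,1$ in decreasing order. On reaching $g$ we know that
\begin{equation}\label{eq:inner}
\text{the groups $(k,h)$ with $h>g$ are prompt, and }\ y^k=v_g(y^k_0,\dots,y^k_g).
\end{equation}
This is trivially true for $g=N$.

Write $s=s_{k,g}$ and $s'=s_{k,g+1}$. For $x\in[0,1]$ put
\[
w=R_g(2x-1),\qquad y[x]=v_g(y^k_0,\dots,y^k_{g-1},w).
\]
The map $x\mapsto y[x]$ is continuous and $\Gc_s$-measurable, and $y^k=y[\Theta^{k,g}_{s'}]$. By \eqref{eq:flow}, \eqref{eq:inner} and Lemma \ref{lem:window}$\mathrm{(i)}$,
\[
m_t=\mathsf m_k\big(s',y[\Theta^{k,g}_t]\big)\ \text{ on }(s,s'],\qquad m_t=\mathsf m_k(t,y^k)\ \text{ on }(s',t_{k-1}].
\]
So the first part of \eqref{eq:ab} holds with $a(x)=F_{\iota(g)}(z_0,\mathsf m_k(s',y[x]))$. The vector $\mathsf m_k(s',y)$ does not involve the coordinates $h>g$. Hence $(s'-s)a$ has Lipschitz constant $O(r_k^3)$, and \eqref{eq:asmall} holds for large $k_0$.

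Given $\Gc_{s'}$, alarm $k$ rings with scenario $q$ with probability $r_k\alpha_q/(T-t_{k-1})$. In that case $K=k$, and \eqref{eq:after} holds during a period of length $T-t_{k-1}$. Averaging over $\zeta_k$ produces $r_k^2$ times the second term of \eqref{eq:H}. We now distinguish two cases.

\vspace{0.3em}
\emph{Auxiliary nodes, $g\ge2$.} If alarm $k$ does not ring, then $\sigma_{k,g}=t_{k-1}$. So the second part of \eqref{eq:ab} holds, with
\[
(s'-s)a(x)+b(x)=r_k^2H_g(y[x]).
\]
By \eqref{eq:kaux}, $\Gamma(x)=r_k^2\Phi_g(y[x])$, which is strictly increasing by Lemma \ref{lem:static}$\mathrm{(i)}$. Lemma \ref{lem:window}$\mathrm{(iii)}$ shows that $(k,g)$ is prompt and that $y^k$ is balanced at $g$. By the uniqueness in Lemma \ref{lem:static}$\mathrm{(i)}$, \eqref{eq:inner} holds for $g-1$.

\vspace{0.3em}
\emph{The output node, $g=1$.} If $k>k_0$ and alarm $k$ does not ring, we are on $\Om_{k-1}$, and this group is the input of stage $k-1$, with $y^{k-1}_0=y^k_1/2$. The claim for $k-1$ gives, on $\Om_{k-1}$,
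\[
\E\bigg[\int_{t_{k-1}}^{\sigma_{k,1}}p^{\iota(1)}_tdt\,\Big|\,\Gc_{t_{k-1}}\bigg]
=r_{k-1}^2\,\Hb^{k-1,\theta_{k-1}}_0\Big(\tfrac12y^k_1,\ \theta_{k-1}\sgn\big(\tfrac12y^k_1-\eta_{k-1}\big)\Big).
\]
We average using \eqref{eq:indep}, and recall that $r_{k-1}^2=4r_k^2$. The second part of \eqref{eq:ab} holds, with
\[
(s'-s)a(x)+b(x)=r_k^2\big(\Hb_1(y^k_0,w)+4(1-\pi_k)\psi_{k-1}(w/2)\big).
\]
This is also true for $k=k_0$, where $\psi_{k-1}=0$. By \eqref{eq:klead} the terms in $\psi_{k-1}$ cancel:
\[
\Gamma(x)=r_k^2\big(\Hb_1(y^k_0,w)-\Hb_1(\eta_k,w)\big).
\]
By Lemma \ref{lem:static}$\mathrm{(ii)}$ and the first inequality in \eqref{eq:Sigma}, for large $k_0$ this has the sign of $-\theta_k(y^k_0-\eta_k)$ for all $x\in[0,1]$. So Lemma \ref{lem:window}$\mathrm{(iii)}$ applies, with $u^*=1$ if $\theta_k(y^k_0-\eta_k)>0$ and $u^*=0$ otherwise. The group $(k,1)$ is prompt and \eqref{eq:claim} holds.

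\vspace{0.5em}
\noindent\textbf{Step 3. The contradiction.}
By \eqref{eq:claim}, $y^k_1\in\{-1,1\}$ on $\Om_k$. Since $\Om_k\subset\Om_{k+1}$, we get $|y^k_0|=\frac12>|\eta_k|$, and therefore
\[
y^k_1=\theta_k\,y^{k+1}_1\quad\text{on }\Om_k .
\]
Put $X_k=y^k_1\one_{\Om_k}$ and $\beta_k=\theta_k\one_{\{V_{k+1}>\pi_{k+1}\}}$. Then $X_k=\beta_kX_{k+1}$, and $X_k$ is $\Gc_{t_k}$-measurable by \eqref{eq:claim}. The variable $\beta_k$ is a centered function of $W_{t_k}-W_{t_k/2}$. Hence $\E[X_k]=0$.

Let $\mathcal H_k=\sigma(W_t-W_{t_k}:t\ge t_k)$. For $k>k_0$, the product $\beta_{k_0}\cdots\beta_{k-1}$ is $\mathcal H_k$-measurable and $X_k$ is independent of $\mathcal H_k$. Thus
\[
\E[X_{k_0}\,|\,\mathcal H_k]=\beta_{k_0}\cdots\beta_{k-1}\,\E[X_k]=0 .
\]
The $\sigma$-fields $\mathcal H_k$ increase to $\Gc_T$, up to null sets. By martingale convergence, $X_{k_0}=0$ a.s. This contradicts $|X_{k_0}|=\one_{\Om_{k_0}}$ and $\P[\Om_{k_0}]>0$. \qed

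\subsection{Proof of necessity in Theorem \ref{thm:unique}}

Suppose that some block is not Lasry--Lions monotone. Take the network and the vector $y$ of Lemma \ref{lem:A}, with nodes numbered $1,\dots,N$. We repeat the construction of Section \ref{subsec:model} with this one network and a single stage $k$. There is no input node, all $R_g$ equal $1$, all deadlines equal $t_{k-1}$, and $\bar m_k=0$. By \eqref{eq:lin}, for large $k$,
\[
y_g\big(H_g(y)-H_g(-y)\big)=2y_g(Qy)_g+O(r_k)<0\qquad\text{for all }g .
\]
In place of \eqref{eq:kaux}--\eqref{eq:klead}, let $\kappa_{k,g}$ be the affine function with $\kappa_{k,g}\big(\frac{1\pm y_g}{2}\big)=-r_k^2H_g(\pm y)$. It is strictly increasing and satisfies \eqref{eq:window} with $C_1=C_0$.

Define two flows $m^\pm$ by \eqref{eq:flow}, taking $\Theta^{k,g}$ equal to $0$ up to $s_{k,g}$, to $\frac{1\pm y_g}2$ on $(s_{k,g},\sigma_{k,g}]$, and to $1$ afterwards. For $p=F_{\iota(g)}(Z,m^\pm)$, the quantity $\bar p$ of Lemma \ref{lem:window} is the constant $r_k^2H_g(\pm y)$. Part $\mathrm{(ii)}$ of that lemma returns the processes $\Theta^{k,g}$ we started from. So $m^+$ and $m^-$ are the flows of two solutions. They differ on $(s_{k,1},s_{k,2}]$. \qed

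\subsection{Proofs of the results in Section \ref{subsec:appl}}

Fix $m$ and $i$. We use the notation of Section \ref{sec:response} for $(Y^i,f^i)$ and $p=F_i(Z,m)$.

\vspace{0.5em}
\noindent\textsl{Proof of Proposition \ref{prop:timing}.}
The objective in \eqref{eq:timing} is $J^p_\ell$. By Proposition \ref{prop:response}$\mathrm{(i)}$, the family $(\tau^p_\ell)$ is optimal, and any other optimal family agrees with it for a.e.\ $(\ell,\omega)$. By \eqref{eq:layer}, the equilibrium condition is then $m^i_t=\E[\Theta^p_t|\Gc_t]$, which is \eqref{eq:MF}. \qed

\vspace{0.5em}
\noindent\textsl{Proof of Proposition \ref{prop:singular}.}
For a control $\Theta$ let $\tau_\ell=\inf\{t:\Theta_t>\ell\}\wedge T$. Since $Y^i_T=0$, we have $\int_{[0,T)}Y^i_td\Theta_t=\int_0^1Y^i_{\tau_\ell}d\ell$. By Fubini's theorem, the cost \eqref{eq:singular} equals
\[
\int_0^1\Big(\E\int_0^T\big(f^i(t,\ell)+p_t\big)dt-J^p_\ell(\tau_\ell)\Big)d\ell .
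\]
By Proposition \ref{prop:response}$\mathrm{(i)}$--$\mathrm{(ii)}$, its unique minimizer is $\Theta^p$. The equilibrium condition is again \eqref{eq:MF}. \qed

\appendix

\section{Bank--El Karoui's representation theorem}

The following is \cite[Theorem 3]{BEK}, with the sign convention of \cite{BF,HTZ}.

\begin{theorem}\label{thm:BEK}
Every admissible pair $(Y,f)$ is represented by some optional process $L$, in the sense of Definition \ref{def:adm}.
\end{theorem}

\section{Tarski's theorem and P-matrices}\label{app:B}

Tarski's theorem \cite{Tarski} states that an order-preserving map of a complete lattice into itself has a fixed point.

A real square matrix $P$ is a \emph{P-matrix} if all its principal minors are positive. By Fiedler and Pt\'ak \cite{FiedlerPtak}, this holds if and only if $\max_gx_g(Px)_g>0$ for every $x\neq0$. By compactness, there is then $c>0$ with
\begin{equation}\label{eq:FP}
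\max_g\ x_g(Px)_g\ge c|x|^2\qquad\text{for all }x .
\end{equation}
We also use the expansion, valid for any square matrix $Q$ indexed by $S$,
\begin{equation}\label{eq:det}
\det\big(Q+\mathrm{diag}(\lambda)\big)=\sum_{J\subset S}\det Q_{JJ}\prod_{g\notin J}\lambda_g .
\end{equation}
It shows that adding a positive diagonal to a matrix with nonnegative principal minors gives a P-matrix.

\end{document}
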